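\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jj}{{\bf j}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sa}{\Sigma_A}
\newcommand{\saa}{\Sigma_A^+}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\tF}{\tilde F}
\newcommand{\tL}{\tilde L}
\newcommand{\DD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dolgopyat estimates and the resolvent]
{Dolgopyat estimates and the resolvent outside convex obstacles: a short proof}
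\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^N$ consist of at least three strictly convex obstacles satisfying the no-eclipse condition, and suppose that its dynamical zeta function has abscissa of absolute convergence $s_0<0$. Petkov and Stoyanov deduced from Dolgopyat type estimates that the cut-off Dirichlet resolvent is analytic and polynomially bounded in a region $\Im z<-\sigma_1$, $|\Re z|\ge J_1$, with $\sigma_1<s_0$. We give a short proof of their theorem. It follows only $O(\log|z|)$ reflections, and it does not need their Lipschitz assumption on the unstable manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Let $K=K_1\cup\dots\cup K_{\kappa_0}\subset\R^N$, with $N\ge2$ and $\kappa_0\ge3$, be a disjoint union of compact strictly convex bodies. By this we mean that the boundaries $\Gamma_j=\partial K_j$ are $C^\infty$ and have positive definite second fundamental forms. Write $\Gamma=\partial K$ and $\Omega=\overline{\R^N\setminus K}$. Throughout we impose Ikawa's {\it no-eclipse condition}
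\[
{\rm (H)}\qquad K_j\cap\,{\rm convex\ hull}\,(K_i\cup K_k)=\emptyset\quad\text{whenever } j\notin\{i,k\}.
\]
The billiard flow in $\Omega$ is then hyperbolic on its non-wandering set $\Lambda$.

For a primitive periodic ray $\gamma$, let $T_\gamma$ be its length, $m_\gamma$ its number of reflections, and $e^{-2\delta_\gamma}$ the product of the moduli of the expanding eigenvalues of its Poincar\'e map. We denote by $s_0$ the abscissa of absolute convergence of the {\it dynamical zeta function}
\[
Z(s)=\sum_{m\ge1}\frac1m\sum_\gamma(-1)^{m\,m_\gamma}e^{m(-sT_\gamma+\delta_\gamma)} .
\]
If $\Delta_K$ is the Dirichlet Laplacian in $\Omega$ and $\chi\in C_0^\infty(\R^N)$, the {\it cut-off resolvent}
\[
R_\chi(z)=\chi(-\Delta_K-z^2)^{-1}\chi:\ L^2(\Omega)\longrightarrow L^2(\Omega)
\]
is analytic for $\Im z<0$. The poles of its meromorphic continuation are the resonances. The two spectral parameters are linked by $s=\ii z$.

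For $N=3$ and $s_0<0$, Ikawa \cite{I1} showed that each strip $0\le\Im z\le-s_0-\epsilon$ contains only finitely many resonances. Related results are due to Burq \cite{B} and, for smooth semiclassical problems, to Nonnenmacher and Zworski \cite{NZ}. In these works the contributions of different rays are added in absolute value, and this cannot be done for $\Re s\le s_0$. To go further one needs cancellations. They are provided by estimates of the kind introduced by Dolgopyat \cite{D}, which Naud \cite{Na} used to widen the resonance free strip on convex co-compact hyperbolic surfaces. For obstacles, Ikawa \cite{I2} proposed comparing the sum over rays with the iterates of a Ruelle operator $\tL_s$. Petkov and Stoyanov carried this out and obtained the following result. The operator $\tL_s$ and the estimates \eqref{eq:dolg} are recalled in Sect.~3.

\begin{thm}[{\cite[Theorem 2]{PS}}]\label{thm:PS}
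Let $s_0<0$. If $\tL_s$ satisfies the Dolgopyat type estimates \eqref{eq:dolg} and the local unstable manifold $W^u_\epsilon(x)$ is a Lipschitz function of $x\in\Lambda$, then $R_\chi(z)$ is analytic and polynomially bounded in a region $\Im z<-\sigma_1$, $|\Re z|\ge J_1$, with $\sigma_1<s_0$.
\end{thm}

The estimates \eqref{eq:dolg} always hold for $N=2$ \cite{St1}, and they hold under further conditions on the flow for $N\ge3$ (see \cite{St2} and \cite[Appendix C]{PS}). For $N=2$, Vacossin \cite{V1,V2} has since found a resonance free strip with polynomial bounds whatever the sign of $s_0$, by means of the fractal uncertainty principle. That result does not assert that the strip is wider than $|s_0|$. We know of no proof of Theorem \ref{thm:PS} other than the original one, which is long. Here we give a short proof, with one hypothesis removed.

\begin{thm}\label{thm:main}
Let $s_0<0$ and assume the estimates \eqref{eq:dolg}. Then there are $\sigma_1<s_0$, $J_1>0$ and an integer $m$ such that $R_\chi(z)$ continues analytically to
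\[
\mathcal S=\{z\in\C:\ \Im z<-\sigma_1,\ |\Re z|\ge J_1\}
\]
and satisfies
\[
\|R_\chi(z)\|_{L^2(\Omega)\to L^2(\Omega)}\le C(1+|z|)^m,\qquad z\in\mathcal S.
\]
\end{thm}

We now describe the argument. The task is to invert $I-M(s)$, where $M(s)$ is the operator on $\Gamma$ that scatters a wave by one obstacle and restricts it to the others. Every such scattered wave is a superposition of point sources, so we may start from a spherical wave. On waves of this origin we have $M=T+E$, where $T$ is reflection according to geometrical optics and $E=O(|s|^{-1})$. Let $P\ge0$ be the exponential growth rate of the sum of the absolute values of the reflected waves. It tends to $0$ as $\sigma_1\to s_0$. We stop after $n\approx A\log|s|$ reflections and use the identity
\[
(I-T-E)\sum_{r<n}T^r=I-T^n-E\sum_{r<n}T^r .
\]
If $A$ is large, the Dolgopyat estimates make the wave produced by $T^n$ smaller than a prescribed power of $|s|^{-1}$. If $\sigma_1$ is then chosen so that $AP<1/2$, the last term is $O(|s|^{-1/2})$ {\it without any cancellation}, and a fixed number of iterations removes it.

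Thus cancellation is needed only for the leading term and only in the supremum norm. We can even afford to lose a power of $|s|$ and a factor $e^{\epsilon n}$. For this reason it is enough to apply \eqref{eq:dolg} to locally constant functions, and the regularity of the unstable manifolds plays no role. The infinite series of \cite{PS} do not appear. Neither do the $C^p$ comparison with the Ruelle operator, the Phragm\'en--Lindel\"of argument, or the separate constructions for glancing and elliptic Fourier data.

Several ingredients come from earlier work. Convex phases and their repeated reflections are the basis of \cite{I1}. The lemmas of Sect.~2 are versions of facts found in \cite{Si,I1,B}, and we include short proofs. The reduction to $I-M(s)$ is that of G\'erard \cite{G} and of Nonnenmacher, Sj\"ostrand and Zworski \cite{NSZ}. WKB propagation up to a large multiple of $\log|s|$ is the method of \cite{NZ}, and a Neumann series of logarithmic length is used in \cite{V2}. As noted above, the comparison with $\tL_s$ is the idea of \cite{I2,PS}, and approximation by locally constant functions is a standard device \cite{PP}. We quote without proof only textbook facts and the classical theory of {\it one} convex obstacle (Proposition \ref{prop:one}), on which \cite{PS} also relies.

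Sect.~2 contains the geometry. The operator $T$ is estimated in Sect.~3 and the error $E$ in Sect.~4. Theorem \ref{thm:main} is proved in Sect.~5.

\section{Preliminaries}

Constants $c,C,C_p>0$ and $\theta\in(0,1)$ may change from line to line. They never depend on $s$, on a configuration or on a source point. We write $\nu$ for the outward unit normal to $K$, and $\Omega_j=\overline{\R^N\setminus K_j}$.

Let $U_j$ be the open $d$-neighborhood of $K_j$, with $d>0$ so small that the convex sets $\overline U_j$ are disjoint and satisfy (H). If $j\notin\{i,k\}$, no point of $\overline U_j$ lies on a segment joining $\overline U_i$ to $\overline U_k$. By compactness there is $\delta>0$ such that
\begin{equation}\label{eq:turn}
\Bigl|\frac{x-y}{|x-y|}-\frac{y-x_0}{|y-x_0|}\Bigr|\ge2\delta,\qquad
x_0\in\overline U_i,\ y\in\overline U_j,\ x\in\overline U_k .
\end{equation}

\begin{deff}
A {\it phase} on $U_j$ is a smooth convex function $\varphi$ such that, for some $i\ne j$ and every $y\in U_j$, we have $\nabla\varphi(y)=(y-x_0)/|y-x_0|$ with some $x_0=x_0(y)\in U_i$.
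\end{deff}

Given a phase $\varphi$ on $U_j$, set for $y\in\Gamma_j$
\[
\omega=\nabla\varphi(y),\qquad\lambda=-2\la\omega,\nu(y)\ra,\qquad\omega^+=\omega+\lambda\nu(y).
\]

\begin{lem}\label{lem:refl}
{\rm (a)} The map $(y,l)\mapsto x=y+l\omega^+(y)$ is a diffeomorphism of $\{\lambda>0\}\times[0,\infty)$ onto a relatively open set $W\subset\Omega_j$. The differential of its inverse is $O(1/\lambda)$. The function $\varphi^+(x)=\varphi(y)+l$ satisfies $\nabla\varphi^+(x)=\omega^+(y)$, $\nabla^2\varphi^+\ge0$ and
\begin{equation}\label{eq:min}
\varphi^+(x)=\min_{y'\in K_j}\bigl(\varphi(y')+|x-y'|\bigr).
\end{equation}

{\rm (b)} If $k\ne j$, then $U_k\subset W$, the points of $U_k$ have $\lambda\ge2\delta$, and $\varphi^+$ is a phase on $U_k$.

{\rm (c)} Write $y=\pi(x)$. Let $x\in U_k$, $v\in\R^N$ and $u=D\pi(x)v$. If $v^\perp$ and $u^\perp$ are the components of $v$ and $u$ orthogonal to $\nabla\varphi^+(x)$ and $\nabla\varphi(y)$ respectively, then $\delta|u|\le|u^\perp|\le\theta|v^\perp|$.
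\end{lem}

\begin{proof}
(a) Let $x=y+l\omega^+$ with $\lambda>0$, and let $y'\in K_j\setminus\{y\}$. By convexity,
\begin{align*}
\varphi(y')+|x-y'|&\ge\varphi(y)+\la\omega,y'-y\ra+\la\omega^+,x-y'\ra\\
&=\varphi(y)+l-\lambda\la\nu,y'-y\ra>\varphi(y)+l .
\end{align*}
So $y$ is the unique minimizer in \eqref{eq:min}, and the map is injective. The right side of \eqref{eq:min} is convex on $\R^N$, being a partial minimum of a jointly convex function.

The differential of the map sends $(u,\dot l)$, with $u\in T_y\Gamma_j$, to $v=u+\dot l\,\omega^++l\,\dot\omega^+$. Here $\dot\omega^+\perp\omega^+$, and
\[
\la\dot\omega^+,u\ra=\la\nabla^2\varphi\,u,u\ra+\lambda\la D\nu\,u,u\ra\ge c\lambda|u|^2 .
\]
Since $\la u,\omega\ra=\la u,\omega^+\ra$, the components of $u$ orthogonal to $\omega$ and to $\omega^+$ have the same length $|u^\perp|$, and $|u^\perp|\ge\lambda|u|/2$. Pairing the components of $v$ and $u$ orthogonal to $\omega^+$, we get
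\begin{equation}\label{eq:expand}
|v^\perp|\,|u^\perp|\ge|u^\perp|^2+c\,l\lambda|u|^2 .
\end{equation}
Hence $|u|\le2|v|/\lambda$ and $|\dot l|\le|v|+|u|$, which gives the assertion about the inverse. Finally $d\varphi^+(v)=\la\omega,u\ra+\dot l=\la\omega^+,v\ra$.

(b) For $x\in U_k$, let $y$ minimize the right side of \eqref{eq:min}, and put $e=(x-y)/|x-y|$. The gradient $\nabla\varphi(y)-e$ of the minimized function has length at least $2\delta$ by \eqref{eq:turn}. Thus $y\in\Gamma_j$ and $e-\omega=\mu\nu$ with $\mu\ge2\delta$. Since $|e|=|\omega|$, we have $\mu=\lambda$ and $e=\omega^+$.

(c) This follows from \eqref{eq:expand} and $|u^\perp|\ge\lambda|u|/2$, because $\lambda\ge2\delta$ and $l\ge c$ on $U_k$.
\end{proof}

Put $Q=\nabla^2\varphi^+(y)\ge0$. Since $\nabla\varphi^+$ is constant along the reflected rays, $\nabla^2\varphi^+(x)=Q(I+lQ)^{-1}$. Define on $W$
\begin{equation}\label{eq:gphi}
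g_\varphi(x)=-\tfrac12\log\det(I+lQ)=\tfrac12\log\det\bigl(I-l\,\nabla^2\varphi^+(x)\bigr).
\end{equation}
Then $\Delta\varphi^+=-2\partial_lg_\varphi$, so $b=e^{g_\varphi}$ solves the transport equation $2\la\nabla\varphi^+,\nabla b\ra+(\Delta\varphi^+)b=0$ with $b=1$ at $l=0$.

\begin{rem}\label{rem:bdd}
Suppose that all derivatives of $\nabla\varphi$ are bounded, uniformly over a family of phases. By Lemma \ref{lem:refl}(a) and the inverse function theorem, the same is true of $\pi$, $l$, $\nabla\varphi^+$ and $g_\varphi$ on each set $\{\lambda\ge\delta/2,\ l\le R\}$.
\end{rem}

A {\it configuration} is a string $\jj=(j_0,\dots,j_n)$ in $\{1,\dots,\kappa_0\}$ with $n\ge1$ and $j_r\ne j_{r+1}$. A {\it ray} following $\jj$ is a sequence of points $X_r\in U_{j_r}$, $0\le r\le n$, with the following property: for $0<r<n$ we have $X_r\in\Gamma_{j_r}$, and the unit direction of the broken line jumps at $X_r$ by a positive multiple of $\nu(X_r)$. We also allow other intervals of integers as index sets. A ray read backwards is again a ray.

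Fix a {\it source} $X_0\in U_{j_0}$. Define $\varphi_1(x)=|x-X_0|$ on $U_{j_1}$ and $\varphi_{r+1}=\varphi_r^+$ on $U_{j_{r+1}}$, and let $\pi_r:U_{j_{r+1}}\to\Gamma_{j_r}$ be the map $\pi$ associated with $\varphi_r$. By Lemma \ref{lem:refl} and induction, each $X_n\in U_{j_n}$ is the end point of exactly one ray from $X_0$ following $\jj$. It is given by $X_r=\pi_r(X_{r+1})$, and its length is $\varphi_n(X_n)$. We write
\[
\varphi_\jj=\varphi_n,\qquad l_r=|X_{r+1}-X_r|,\qquad g_r=g_{\varphi_r}(X_{r+1})\quad(1\le r<n).
\]

\begin{lem}\label{lem:smooth}
Regard $X_r$ and $g_r$ as functions of $X_n\in U_{j_n}$. For $1\le r\le n$ and $p\ge1$ we have, in the supremum norm,
\[
\|DX_r\|\le C\theta^{n-r},\qquad
\|D^p\varphi_\jj\|+\|D^pX_r\|+\|D^p(g_r+\dots+g_{n-1})\|\le C_p .
\]
\end{lem}

\begin{proof}
The first bound follows by iterating Lemma \ref{lem:refl}(c). For the others, write $\pi^*D^ph$ for the $p$-linear form $D^ph(\pi(x))[D\pi\,\cdot,\dots,D\pi\,\cdot]$. Suppose that functions $h_q$ on $U_{j_q}$, $r\le q\le n$, satisfy
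\begin{equation}\label{eq:rec}
\|D^ph_r\|\le C_p,\qquad\|D^ph_{q+1}-\pi_q^*D^ph_q\|\le C_p .
\end{equation}
Iterating and using the first bound, we get $\|D^ph_n\|\le C_p'\sum_q\theta^{n-q}\le C_p''$. We verify \eqref{eq:rec} in each case by induction on $p$.

Consider first $h_q=\varphi_q$, starting at $q=1$. Write $\varphi=\varphi_q$. In a chart $y=y(t)$ from a fixed finite atlas of $\Gamma_{j_q}$, put $F(x,t)=\varphi(y(t))+|x-y(t)|$. By \eqref{eq:min}, $\varphi^+(x)=F(x,t(x))$, where $t(x)$ is a critical point of $F(x,\cdot)$. At this point $F_{tt}\ge c$, because $F$ is convex in $y$, its gradient in $y$ is $-\lambda\nu$ with $\lambda\ge2\delta$, and $\Gamma_{j_q}$ is strictly convex. Therefore
\[
Dt=-F_{tt}^{-1}F_{tx},\qquad D^2\varphi^+=F_{xx}-F_{xt}F_{tt}^{-1}F_{tx}.
\]
In particular $0\le D^2\varphi^+\le F_{xx}\le C$. As $|\nabla\varphi^+|=1$, this settles $p\le2$. For $p\ge3$, differentiate the second formula $p-2$ times, using the first. The function $\varphi$ enters only through $F_{tt}$. Its derivatives of order $p$ appear only when all $p-2$ differentiations fall on $F_{tt}$, and their contribution is exactly $\pi^*D^p\varphi$. All other terms are controlled by derivatives of $\varphi$ of orders $1,\dots,p-1$. This proves \eqref{eq:rec} and the bounds for $\varphi_\jj$.

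By Remark \ref{rem:bdd}, all derivatives of $\pi_q$ and $g_{\varphi_q}$ are now uniformly bounded. To estimate $X_r$, take $h_r(x)=x$ and $h_{q+1}=h_q\circ\pi_q$. To estimate the sum, take $h_r=0$ and $h_{q+1}=h_q\circ\pi_q+g_{\varphi_q}$. In both cases \eqref{eq:rec} follows from the chain rule and the bounds for the derivatives of orders $1,\dots,p-1$.
\end{proof}

\begin{lem}\label{lem:local}
Let two rays $X,X'$ be defined at least for $r_0\le r\le r_1$ and follow the same configuration on this interval. Then for $r_0<r<r_1$,
\[
|X_r-X_r'|+|l_r-l_r'|+|g_r-g_r'|\le C(\theta^{r-r_0}+\theta^{r_1-r}).
\]
The first term on the right can be omitted if $X_{r_0}=X'_{r_0}$ is the source of both rays. The second can be omitted if $X_{r_1}=X'_{r_1}$.
\end{lem}

\begin{proof}
Move the end point $X_{r_1}$ to $X'_{r_1}$ along a segment in $U_{j_{r_1}}$. Then do the same with $X_{r_0}$, reading the rays backwards. Lemma \ref{lem:smooth} gives, for $r_0\le r\le r_1$,
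\begin{equation}\label{eq:points}
|X_r-X_r'|\le C\theta^{r-r_0}|X_{r_0}-X'_{r_0}|+C\theta^{r_1-r}|X_{r_1}-X'_{r_1}| .
\end{equation}
This handles $X_r$ and $l_r$.

Let $\varphi_{r+1},\varphi'_{r+1}$ be the phases on $U_{j_{r+1}}$ generated by the sources of $X,X'$. Their gradients at a point $x$ are the final directions of two rays ending at $x$. By \eqref{eq:points} applied to these two rays, the gradients differ by $O(\theta^{r-r_0})$. They are bounded in $C^2$, so by interpolation
\[
\|\nabla^2\varphi_{r+1}-\nabla^2\varphi'_{r+1}\|\le C\theta^{(r-r_0)/2}.
\]
This difference vanishes if the rays have a common source at the index $r_0$. Now use the second formula in \eqref{eq:gphi}, in which the matrix $(I+lQ)^{-1}$ stays in a compact set of positive definite matrices, and replace $\theta$ by $\sqrt\theta$.
\end{proof}

\section{Ruelle operator and asymptotic solutions}

Let $\sa$ and $\saa$ be the spaces of two-sided and one-sided sequences in $\{1,\dots,\kappa_0\}$ whose consecutive terms are distinct, and let $\sigma$ be the shift. Each $\xi\in\sa$ is the itinerary of a unique billiard trajectory, with reflection points $P_r(\xi)\in\Gamma_{\xi_r}$. Set
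\[
f(\xi)=|P_1(\xi)-P_0(\xi)|,\qquad g(\xi)=\lim_{m\to\infty}g_0,
\]
where $g_0$ is computed for the ray $P_{-m}(\xi),\dots,P_m(\xi)$. By Lemma \ref{lem:local} the limit exists, and $f,g$ are H\"older continuous. Passing to the limit, we may apply that lemma to complete trajectories, with $l_r=f(\sigma^r\xi)$ and $g_r=g(\sigma^r\xi)$.

The limit of the fronts sent from $P_{-m}$ is the unstable front. So by \eqref{eq:gphi}, $e^{2g(\xi)}$ is the ratio of the Gauss curvatures of the unstable front at the end and at the beginning of the segment $[P_0,P_1]$. Thus $f$ and $g$ are the usual weights of \cite{I2,PS}, and their sums over a periodic orbit $\gamma$ are $T_\gamma$ and $\delta_\gamma$.\footnote{In \cite{PS} the logarithm of the ratio of curvatures is printed with the factor $1/(N-1)$, which is $1/2$ in Ikawa's dimension $N=3$. The transport equation and the identity $\Pr(-s_0f+g)=0$, both used there, require the factor $1/2$ in every dimension.}

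By Sinai's lemma \cite[Chapter 1]{PP}, $f$ and $g$ are cohomologous to real H\"older functions $\tf,\tg$ on $\saa$. Any such choice may be used below, in particular that of \cite{PS}. With $F_s=-sf+g$ and $\tF_s=-s\tf+\tg$ we have
\begin{equation}\label{eq:cob}
F_s=\tF_s+\mu_s-\mu_s\circ\sigma,\qquad\mu_s=-s\mu'+\mu'',
\end{equation}
where $\mu',\mu''$ are real H\"older functions on $\sa$. The {\it Ruelle operator} is
\[
\tL_sv(\zeta)=\sum_{\sigma\eta=\zeta}e^{\tF_s(\eta)}v(\eta),\qquad\zeta\in\saa .
\]
The topological pressure $P(\tau)=\Pr(\tF_\tau)$ is continuous and decreasing in $\tau\in\R$, and $P(s_0)=0$.

Let $\Phi(\xi)=(P_0,(P_1-P_0)/|P_1-P_0|)$. This is a bijection of $\sa$ onto a compact set $\Lambda_{\partial K}\subset\Gamma\times\mathbb S^{N-1}$, and it conjugates $\sigma$ to the billiard ball map. The {\it Dolgopyat type estimates}, which are the hypothesis (3.3) of \cite{PS}, assert the following. There are $\sigma_0<s_0$, $t_0>1$ and $0<\rho<1$ such that, for $s=\tau+\ii t$ with $\tau\ge\sigma_0$, $|t|\ge t_0$, and for $n=p[\log|t|]+l$ with integers $p\ge0$, $0\le l<[\log|t|]$,
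\begin{equation}\label{eq:dolg}
\|\tL_s^nv\|_\infty\le C\rho^{p[\log|t|]}e^{lP(\tau)}\Bigl(\|h\|_\infty+\frac{\Lip(h)}{|t|}\Bigr).
\end{equation}
Here $v=h\circ\Phi$, where $h$ is any Lipschitz function on $\Lambda_{\partial K}$ that is constant on local stable manifolds, so that $v$ is a function on $\saa$.

From now on $s$ belongs to
\[
\DD=\{s=\tau+\ii t:\ \sigma_0\le\tau\le1,\ t\le-J\},
\]
where $J\ge t_0$ is large and will be increased when necessary.

We need \eqref{eq:dolg} only in a weak form. The billiard ball map is Lipschitz on $\Lambda_{\partial K}$, since all reflections there are transversal. Hence, if $\xi_r\ne\xi'_r$ for some $0\le r\le m$, the points $\Phi(\xi),\Phi(\xi')$ are at distance at least $ce^{-Cm}$. A function $v$ of $\eta_0,\dots,\eta_m$ is therefore admissible in \eqref{eq:dolg}, with $\Lip(h)\le Ce^{Cm}\|v\|_\infty$. Since $l\le\log|t|$, we obtain for some $\beta\ge1$
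\begin{equation}\label{eq:weak}
\|\tL_s^nv\|_\infty\le C|s|^\beta e^{Cm}\rho^n\|v\|_\infty\quad\text{if $v$ depends only on }\eta_0,\dots,\eta_m .
\end{equation}
We also use the Ruelle--Perron--Frobenius theorem \cite[Chapter 2]{PP}. Together with $f>0$ it gives, for any fixed $\sigma_1\in[\sigma_0,s_0)$,
\begin{equation}\label{eq:rpf}
\|\tL_\tau^n1\|_\infty\le Ce^{nP(\sigma_1)},\qquad\sigma_1\le\tau\le1 .
\end{equation}

We now introduce the asymptotic solutions. Fix a source $x_0\in U_i$. An {\it amplitude} is a family $a=(a_\jj)$, indexed by the configurations $\jj=(j_0,\dots,j_n)$ of all lengths with $j_0=i$, where $a_\jj\in C^\infty(\overline U_{j_n})$ and only finitely many $a_\jj$ are non-zero. Put
\[
[a]=\sum_\jj\bigl(e^{-s\varphi_\jj}a_\jj\bigr)\big|_{\Gamma_{j_n}},\qquad
|a|_p=\sum_\jj\Bigl(\sup_{U_{j_n}}e^{-\tau\varphi_\jj}\Bigr)\|a_\jj\|_{C^p(U_{j_n})} .
\]
Each term of $[a]$ is extended by zero to the rest of $\Gamma$. Clearly $\|[a]\|_\infty\le|a|_0$. The operator of {\it geometrical optics} is
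\[
(Ta)_{(\jj,k)}=-e^{g_{\varphi_\jj}}\,a_\jj\circ\pi\quad\text{on }U_k,\qquad k\ne j_n,
\]
where $\pi$ is associated with $\varphi_\jj$. The components of $Ta$ indexed by configurations with two letters are zero.

\begin{thm}\label{thm:T}
{\rm (a)} For each $\sigma_1\in[\sigma_0,s_0)$ and $p\ge0$,
\[
|T^na|_p\le C_p\,e^{nP(\sigma_1)}|a|_p,\qquad s\in\DD,\ \tau\ge\sigma_1,\ n\ge0 .
\]

{\rm (b)} There are $\sigma_2\in[\sigma_0,s_0)$ and $0<\rho_1<1$ such that
\[
\|[T^na]\|_\infty\le C|s|^{\beta}\rho_1^n\,|a|_1,\qquad s\in\DD,\ \tau\ge\sigma_2,\ n\ge0 .
\]
\end{thm}

\begin{proof}
We may assume that $n\ge1$ and that $a$ has a single non-zero component $a_{\bf k}$. Number the letters so that ${\bf k}=(j_{-q},\dots,j_0)$, $q\ge1$. Fix a letter $k$, a point $x\in U_k$, and $\zeta\in\saa$ with $\zeta_0=k$. The continuations $\jj=(j_{-q},\dots,j_n)$ of ${\bf k}$ with $j_n=k$ correspond bijectively to the sequences
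\[
\eta=(j_0,\dots,j_{n-1},\zeta_0,\zeta_1,\dots),
\]
that is, to the $\eta\in\sigma^{-n}\zeta$ with $\eta_0=j_0$. Let $X_{-q}=x_0,\dots,X_n=x$ be the ray following $\jj$. Then
\begin{equation}\label{eq:Tn}
\varphi_\jj(x)=\varphi_{\bf k}(X_0)+\sum_{r=0}^{n-1}l_r,\qquad
(T^na)_\jj(x)=(-1)^ne^{g_0+\dots+g_{n-1}}a_{\bf k}(X_0).
\end{equation}
Extend $\eta$ to $\hat\eta\in\sa$ by a past that does not depend on $\eta$, and put
\[
d_r(\eta)=-sl_r+g_r-F_s(\sigma^r\hat\eta).
\]
By \eqref{eq:cob},
\begin{equation}\label{eq:D}
D(\eta):=\sum_{r=0}^{n-1}\bigl(-sl_r+g_r-\tF_s(\sigma^r\eta)\bigr)
=\sum_{r=0}^{n-1}d_r(\eta)+\mu_s(\hat\eta)-\mu_s(\sigma^n\hat\eta).
\end{equation}
The ray $X$ and the trajectory of $\hat\eta$ follow the same configuration on $[0,n]$. So Lemma \ref{lem:local} gives (trivially for $r=0$)
\begin{equation}\label{eq:dr}
|\Re d_r|\le C(\theta^r+\theta^{n-r}),\qquad|d_r|\le C|s|(\theta^r+\theta^{n-r}).
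\end{equation}
In particular $|\Re D|\le C$.

(a) By Lemma \ref{lem:smooth}, the functions $\varphi_\jj$, $X_0$ and $g_0+\dots+g_{n-1}$ of $x$ have uniformly bounded derivatives on $U_k$, and hence bounded oscillation. By \eqref{eq:Tn} and $|\Re D|\le C$, the contribution of $\jj$ to $|T^na|_p$ is at most
\[
C_p\exp\Bigl(\sum_{r=0}^{n-1}\tF_\tau(\sigma^r\eta)\Bigr)|a|_p .
\]
Sum over $\eta$ and $k$, and use \eqref{eq:rpf}.

(b) Let $x\in\Gamma_k$ and $b=e^{-s\varphi_{\bf k}}a_{\bf k}$. Then $\|b\|_\infty\le|a|_1$ and $\Lip(b)\le C|s|\,|a|_1$. Define $w$ on $\sigma^{-n}\zeta$ by $w(\eta)=e^{D(\eta)}b(X_0)$ if $\eta_0=j_0$, and $w(\eta)=0$ otherwise. Then $|w|\le C|a|_1$, and by \eqref{eq:Tn} and \eqref{eq:D},
\[
[T^na](x)=(-1)^n\,\tL_s^nw(\zeta).
\]

The function $w$ hardly depends on the middle of the word. To see this, let $m=[\epsilon n]$, where $0<\epsilon<1/4$ is chosen below. We may assume $m\ge1$, as bounded $n$ are covered by (a). Write $\eta\sim\eta'$ if $\eta_r=\eta'_r$ for $r\le2m$ and for $r\ge n-2m$. Suppose that $\eta\sim\eta'$ and $\eta_0=j_0$. The two corresponding rays have the same source and the same end point. Applying Lemma \ref{lem:local} to these rays and to the trajectories of $\hat\eta,\hat\eta'$, we get $|X_0-X_0'|\le C\theta^{2m}$ and
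\[
|d_r(\eta)-d_r(\eta')|\le C|s|\cdot
\begin{cases}\theta^{2m-r},&0\le r\le m,\\ \theta^{2m-(n-r)},&n-m\le r<n.\end{cases}
\]
By \eqref{eq:dr}, the terms of \eqref{eq:D} with $m<r<n-m$ add up to $O(|s|\theta^m)$. The terms containing $\mu_s$ change by $O(|s|\theta^m)$, by H\"older continuity. Thus $|D(\eta)-D(\eta')|\le C|s|\theta^m$. Since $\Re D$ is bounded,
\[
|w(\eta)-w(\eta')|\le C|s|\theta^m|a|_1 .
\]

Let $w_m$ be constant on each class of $\sim$ and equal to $w$ at one point of the class. By \eqref{eq:rpf}, for $\tau\ge\sigma_2$,
\begin{equation}\label{eq:err}
|\tL_s^n(w-w_m)(\zeta)|\le C|s|\,\theta^me^{nP(\sigma_2)}|a|_1 .
\end{equation}
On the other hand,
\[
\tL_s^nw_m(\zeta)=\sum_{\sigma^{2m}\zeta'=\zeta}\exp\Bigl(\sum_{r=0}^{2m-1}\tF_s(\sigma^r\zeta')\Bigr)\,\tL_s^{n-2m}w_m(\zeta').
\]
On each set $\sigma^{-(n-2m)}\zeta'$, the function $w_m$ coincides with a function of $\eta_0,\dots,\eta_{2m}$ bounded by $C|a|_1$. The outer sum has at most $\kappa_0^{2m}$ terms, with weights bounded by $e^{Cm}$. So \eqref{eq:weak} gives
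\begin{equation}\label{eq:main}
|\tL_s^nw_m(\zeta)|\le C|s|^\beta e^{C_1m}\rho^{n-2m}|a|_1,
\end{equation}
with $C_1$ independent of $\epsilon$ and $\sigma_2$. Choose $\epsilon$ so that $e^{C_1\epsilon}\rho^{1-2\epsilon}<1$. Then choose $\sigma_2$ so close to $s_0$ that $\theta^\epsilon e^{P(\sigma_2)}<1$. Adding \eqref{eq:err} and \eqref{eq:main} proves (b), with $\rho_1$ the larger of these two numbers.
\end{proof}

\section{Reflection by one obstacle}

For $\Re s>0$, let $R_0(s)=(s^2-\Delta)^{-1}$ in $\R^N$, and let $R_j(s)=(s^2-\Delta_{K_j})^{-1}$ be the Dirichlet resolvent in $\Omega_j$. Let $H_j(s)u$ be the $L^2$ solution of $(s^2-\Delta)v=0$ in $\Omega_j$ with $v|_{\Gamma_j}=u$. The free resolvent continues analytically to $\DD$, and $R_0(s):L^2_{\rm comp}\to H^2_{\rm loc}$ is polynomially bounded there. By the asymptotics of the Hankel functions, its kernel has the form
\begin{equation}\label{eq:free}
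e^{-s|x-x_0|}G(|x-x_0|,s),\qquad\partial_r^pG(r,s)=O(|s|^{(N-3)/2})\quad\text{for all }p,
\end{equation}
uniformly for $s\in\DD$ and $r$ in compact subsets of $(0,\infty)$.

Let $\Sigma\subset T^*\Gamma_j$ be compact. A family $u_s\in C^\infty(\Gamma_j)$, $s\in\DD$, polynomially bounded in $L^2$, is {\it microlocalized in} $\Sigma$ if $(I-{\rm Op}_h(q))u_s=O(|s|^{-\infty})$ in $C^\infty$ whenever $q\in C_0^\infty(T^*\Gamma_j)$ equals $1$ near $\Sigma$. Here ${\rm Op}_h$ is a semiclassical quantization with $h=1/|t|$. The {\it outgoing rays} from $\Sigma$ are the half-lines $\{y+le:l\ge0\}$ with $|e|=1$, $\la e,\nu(y)\ra\ge0$ and $(y,e|_{T_y\Gamma_j})\in\Sigma$.

The next proposition states the two classical facts that we need. Part (i) is the non-trapping estimate \cite[Chapter X]{Va}. Part (ii) is the stationary form of the Melrose--Taylor theorem on propagation of singularities at a strictly convex boundary; see \cite[Theorem A.II.12]{G} and \cite[Appendix]{SV}. Both are reviewed, in any dimension, in \cite[Sect.~6]{NSZ}.

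\begin{prop}\label{prop:one}
If $J$ is large enough, the following hold.

{\rm (i)} The operators $R_j(s):L^2_{\rm comp}(\Omega_j)\to H^2_{\rm loc}(\Omega_j)$ and $H_j(s)$ continue analytically to $\DD$, and $R_j(s)$ is polynomially bounded there.

{\rm (ii)} If $u_s$ is microlocalized in $\Sigma$, then $H_j(s)u_s=O(|s|^{-\infty})$, with all derivatives, on each compact subset of $\R^N\setminus K_j$ that misses the outgoing rays from $\Sigma$.
\end{prop}

By Green's formula, $H_j(s)$ is the transpose of $v\mapsto\partial_\nu R_j(s)v|_{\Gamma_j}$. So $H_j(s):L^2(\Gamma_j)\to L^2_{\rm loc}(\Omega_j)$ is analytic and polynomially bounded in $\DD$. By interior elliptic regularity, the same is true with values in $C^p(Y)$, for any $p$ and any compact $Y\subset\R^N\setminus K_j$.

\begin{prop}\label{prop:wkb}
Let $\varphi$ be any of the phases $\varphi_\jj$ on $U_j$, with any source, and let $k\ne j$. For $a\in C^\infty(\Gamma_j)$ and $s\in\DD$, define $\mathcal Ea$ on $U_k$ by
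\[
H_j(s)(e^{-s\varphi}a)=e^{-s\varphi^+}\bigl(e^{g_\varphi}\,a\circ\pi+\mathcal Ea\bigr).
\]
Then for each $p$ there is $p'$, independent of $\varphi$ and $s$, such that
\[
\|\mathcal Ea\|_{C^p(U_k)}\le C_p|s|^{-1}\|a\|_{C^{p'}(\Gamma_j)} .
\]
\end{prop}

\begin{proof}
Adding a constant to $\varphi$ does not change $\mathcal E$. So by Lemma \ref{lem:smooth} we may assume that $\varphi$ ranges over a bounded subset of $C^\infty(\overline U_j)$. By the Banach--Steinhaus theorem in the Fr\'echet space $C^\infty(\Gamma_j)$, it suffices to show that for each fixed $a$ the functions $s\,\mathcal Ea$ are bounded in $C^p(U_k)$, uniformly in $\varphi$ and $s$. Write $a=a'+a''$ with $a'=\psi(\lambda)a$, where $\psi\in C^\infty(\R)$ vanishes for $\lambda\le\delta/2$ and equals $1$ for $\lambda\ge\delta$.

{\it The part $a''$.} Let $\Sigma$ be the compact set of all $(y,\omega|_{T_y\Gamma_j})$ with
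\[
y\in\Gamma_j,\qquad\omega=\frac{y-x_0}{|y-x_0|},\qquad x_0\in\bigcup_{i\ne j}\overline U_i,\qquad\lambda=-2\la\omega,\nu(y)\ra\le\delta .
\]
By non-stationary phase, $e^{-s\varphi}a''$ is microlocalized in $\Sigma$, even if $\varphi$ is allowed to vary with $s$. The outgoing direction over a point of $\Sigma$ is $e=\omega+\max(\lambda,0)\nu$, so $|e-\omega|\le\delta$. By \eqref{eq:turn}, the outgoing rays from $\Sigma$ miss $\overline U_k$. Proposition \ref{prop:one}(ii) gives $H_j(s)(e^{-s\varphi}a'')=O(|s|^{-\infty})$ in $C^\infty(\overline U_k)$. This is uniform in $\varphi$, since we may choose a nearly worst $\varphi$ for each $s$.

{\it The part $a'$.} Put $b_0=e^{g_\varphi}a'\circ\pi$ on $W$. For $1\le q\le L$, solve along the reflected rays
\[
2\la\nabla\varphi^+,\nabla b_q\ra+(\Delta\varphi^+)b_q=\Delta b_{q-1},\qquad b_q|_{l=0}=0 .
\]
The $b_q$ are supported in $\{\lambda\ge\delta/2\}$, so they extend by zero to smooth functions on $\Omega_j$. By Remark \ref{rem:bdd}, their derivatives are uniformly bounded on bounded sets. The function $v=e^{-s\varphi^+}\sum_{q\le L}s^{-q}b_q$ satisfies
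\[
(\Delta-s^2)v=s^{-L}e^{-s\varphi^+}\Delta b_L,\qquad v|_{\Gamma_j}=e^{-s\varphi}a' .
\]
Let $B_0$ be a closed ball containing all the $\overline U_i$. Take $\chi_0\in C_0^\infty(\R^N)$ equal to $1$ near $B_0$, and set $w=R_0(s)[\Delta,\chi_0]v$. Then
\begin{equation}\label{eq:exact}
H_j(s)(e^{-s\varphi}a')=\chi_0v+w-H_j(s)(w|_{\Gamma_j})+s^{-L}R_j(s)\bigl(\chi_0e^{-s\varphi^+}\Delta b_L\bigr).
\end{equation}
Indeed, for $\Re s>0$ both sides are $L^2$ solutions of the same Dirichlet problem, and the identity extends to $\DD$ by analyticity.

By \eqref{eq:free}, for $x\in B_0$ the value $w(x)$ is an oscillatory integral over $x'\in\operatorname{supp}\nabla\chi_0$ with phase $|x-x'|+\varphi^+(x')$. The gradient of this phase in $x'$ is
\[
\frac{x'-x}{|x'-x|}+\frac{x'-\pi(x')}{|x'-\pi(x')|}.
\]
It is bounded away from zero, because $x$ and $\pi(x')$ lie in $B_0$ while $x'$ stays away from $B_0$. Hence $w=O(|s|^{-\infty})$ in $C^\infty(B_0)$, and the second and third terms in \eqref{eq:exact} are $O(|s|^{-\infty})$ in $C^\infty(\overline U_k)$. By Proposition \ref{prop:one}(i) and interior regularity, the last term is $O(|s|^{m_p-L})$ in $C^p(U_k)$, with $m_p$ independent of $L$.

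Multiplication by $e^{s\varphi^+}$ costs a factor $O(|s|^p)$ in $C^p(U_k)$. Taking $L>m_p+p$, we obtain
\[
e^{s\varphi^+}H_j(s)(e^{-s\varphi}a)=b_0+O(|s|^{-1})\quad\text{in }C^p(U_k).
\]
Finally $b_0=e^{g_\varphi}a\circ\pi$ on $U_k$, since $\lambda\ge2\delta$ there.
\end{proof}

\section{Integral equation on the boundary}

For $u\in L^2(\Gamma)$, write $u_j=u|_{\Gamma_j}$ and define
\[
H(s)u=\sum_jH_j(s)u_j,\qquad(M(s)u)|_{\Gamma_k}=-\sum_{j\ne k}(H_j(s)u_j)|_{\Gamma_k}.
\]
Thus $(I-M)u$ is the boundary value of $Hu$. The operator $M(s)$ is analytic in $\DD$ and maps $L^2(\Gamma)$ into $C^\infty(\Gamma)$, so it is compact on $L^2(\Gamma)$. Below, $\|\cdot\|$ is the norm of $L^2(\Gamma)$.

For an amplitude $a$, put $(Ea)_{(\jj,k)}=-\mathcal E(a_\jj|_{\Gamma_{j_n}})$, where $\mathcal E$ is the operator of Proposition \ref{prop:wkb} for $\varphi_\jj$ and $k\ne j_n$. As for $T$, the components with two letters are zero. The values of $\varphi_{(\jj,k)}$ and of $\varphi_\jj$ differ by a bounded amount, so that proposition gives
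\begin{equation}\label{eq:MTE}
M[a]=[Ta+Ea],\qquad|Ea|_p\le C_p|s|^{-1}|a|_{p'} .
\end{equation}

For $x_0\in U_i$, let $\mathcal G_{x_0}$ be the function on $\Gamma$ that equals the kernel \eqref{eq:free} on $\Gamma\setminus\Gamma_i$ and vanishes on $\Gamma_i$.

\begin{lem}\label{lem:approx}
For every integer $m_0\ge0$ there is $\sigma_1\in[\sigma_0,s_0)$ with the following property. For all $s\in\DD$ with $\tau\ge\sigma_1$ and all $x_0\in\bigcup_iU_i$, there is $u\in L^2(\Gamma)$ such that
\[
\|u\|\le C|s|^{N+1},\qquad\|(I-M)u-\mathcal G_{x_0}\|\le C|s|^{-m_0-1}.
\]
\end{lem}

\begin{proof}
Let $x_0\in U_i$. We have $\mathcal G_{x_0}=[a]$, where $a_{(i,k)}(x)=G(|x-x_0|,s)$ for $k\ne i$ and the other components vanish. By \eqref{eq:free}, $|a|_p\le C_p|s|^N$ for every $p$.

Put $L=m_0+N+1$. With $\rho_1,\sigma_2$ from Theorem \ref{thm:T}(b), choose first $A>0$ and then $\sigma_1\in[\sigma_2,s_0)$ so that
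\[
\beta+A\log\rho_1\le-L,\qquad AP(\sigma_1)<1/2 .
\]
Let $n=\lceil A\log|s|\rceil$, $S=\sum_{r<n}T^r$ and $B=ES$. By Theorem \ref{thm:T} and \eqref{eq:MTE}, every amplitude $b$ satisfies
\[
|Sb|_p\le C_p|s|^{1/2}|b|_p,\qquad|Bb|_p\le C_p|s|^{-1/2}|b|_{p'},\qquad\|[T^nb]\|\le C|s|^{-L}|b|_1 .
\]
Take $b=\sum_{r<2L}B^ra$ and $u=[Sb]$. The operator $B$ is applied at most $2L$ times, and $L$ does not depend on $s$, so the loss of derivatives is harmless. We get $|b|_1\le C|s|^N$, $|B^{2L}a|_0\le C|s|^{N-L}$ and $\|u\|\le C|s|^{N+1}$. By \eqref{eq:MTE},
\[
(I-M)u=[\,b-T^nb-Bb\,]=[a]-[B^{2L}a]-[T^nb].
\]
The last two terms are $O(|s|^{N-L})=O(|s|^{-m_0-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\psi_j\in C_0^\infty(U_j)$ equal to $1$ near $K_j$. Then
\[
(1-\psi_j)H_j(s)=R_0(s)[\Delta,\psi_j]H_j(s),
\]
for $\Re s>0$ by uniqueness of $L^2$ solutions, and in $\DD$ by analyticity. Restricting to $\Gamma\setminus\Gamma_j$ and summing over $j$, we obtain for $v\in L^2(\Gamma)$
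\[
Mv=\int\mathcal G_{x_0}\,(Vv)(x_0)\,dx_0,\qquad Vv=-\sum_j[\Delta,\psi_j]H_j(s)v_j .
\]
By Sect.~4 there is $m_0$ such that $\|Vv\|_{L^1}\le C|s|^{m_0}\|v\|$ in $\DD$. Let $\sigma_1$ be given by Lemma \ref{lem:approx} for this $m_0$, and let $\tau\ge\sigma_1$. For every $w\in L^2(\Gamma)$, that lemma yields
\[
\|M^*w\|\le C|s|^{m_0}\sup_{x_0}|\la\mathcal G_{x_0},w\ra|
\le C|s|^{m_0+N+1}\|(I-M^*)w\|+C|s|^{-1}\|w\| .
\]
Since $\|w\|\le\|(I-M^*)w\|+\|M^*w\|$, for $J$ large we get
\[
\|w\|\le C|s|^{m_0+N+1}\|(I-M^*)w\| .
\]
As $M$ is compact, $I-M(s)$ is invertible for $s\in\DD$, $\tau\ge\sigma_1$. The inverse is analytic and has norm $O(|s|^{m_0+N+1})$.

Extend functions on $\Omega$ by zero, and let ${\rm tr}$ denote restriction to $\Gamma$. For $s=\ii z\in\DD$ with $\Re s>0$ we have
\begin{equation}\label{eq:res}
R_\chi(z)=\chi R_0(s)\chi-\chi H(s)\,(I-M(s))^{-1}\,{\rm tr}\,R_0(s)\chi .
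\end{equation}
To check this, let $F\in L^2(\Omega)$ and $u=(I-M)^{-1}{\rm tr}\,R_0\chi F$. Then $u={\rm tr}\,R_0\chi F+Mu$ belongs to $H^{3/2}(\Gamma)$. So $R_0\chi F-Hu$ belongs to $H^2(\Omega)$, vanishes on $\Gamma$, and is mapped to $\chi F$ by $s^2-\Delta=-\Delta-z^2$.

The right side of \eqref{eq:res} is analytic and polynomially bounded for $s\in\DD$, $\tau\ge\sigma_1$. This proves the theorem for $-1\le\Im z<-\sigma_1$, $\Re z\le-J$, and we take $J_1=J$. The region $\Re z\ge J_1$ follows by complex conjugation. For $\Im z\le-1$, the spectral theorem gives $\|(-\Delta_K-z^2)^{-1}\|\le1$.
\end{proof}

\begin{rem}
The hypothesis \eqref{eq:dolg} was used only through \eqref{eq:weak}, so the latter is enough for Theorem \ref{thm:main}. The strict inequality $s_0<0$ was not used, and the same proof applies when $s_0=0$.
\end{rem}

\begin{thebibliography}{NSZ}

\bibitem[B]{B} N. Burq, {\it Contr\^ole de l'\'equation des plaques en pr\'esence d'obstacles strictement convexes}, M\'em. Soc. Math. France {\bf 55} (1993).

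\bibitem[D]{D} D. Dolgopyat, {\it On decay of correlations in Anosov flows}, Ann. of Math. {\bf 147} (1998), 357--390.

\bibitem[G]{G} C. G\'erard, {\it Asymptotique des p\^oles de la matrice de scattering pour deux obstacles strictement convexes}, M\'em. Soc. Math. France {\bf 31} (1988).

\bibitem[I1]{I1} M. Ikawa, {\it Decay of solutions of the wave equation in the exterior of several convex bodies}, Ann. Inst. Fourier {\bf 38} (1988), no. 2, 113--146.

\bibitem[I2]{I2} M. Ikawa, {\it On zeta function and scattering poles for several convex bodies}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles, Saint-Jean-de-Monts, 1994.

\bibitem[Na]{Na} F. Naud, {\it Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005), 116--153.

\bibitem[NSZ]{NSZ} S. Nonnenmacher, J. Sj\"ostrand and M. Zworski, {\it Fractal Weyl law for open quantum chaotic maps}, Ann. of Math. {\bf 179} (2014), 179--251.

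\bibitem[NZ]{NZ} S. Nonnenmacher and M. Zworski, {\it Quantum decay rates in chaotic scattering}, Acta Math. {\bf 203} (2009), 149--233.

\bibitem[PP]{PP} W. Parry and M. Pollicott, {\it Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque {\bf 187--188} (1990).

\bibitem[PS]{PS} V. Petkov and L. Stoyanov, {\it Analytic continuation of the resolvent of the Laplacian and the dynamical zeta function}, Anal. PDE {\bf 3} (2010), 427--489. Numbering refers to arXiv:0906.0293.

\bibitem[Si]{Si} Ya. G. Sinai, {\it Dynamical systems with elastic reflections}, Russian Math. Surveys {\bf 25} (1970), 137--189.

\bibitem[SV]{SV} P. Stefanov and G. Vodev, {\it Distribution of resonances for the Neumann problem in linear elasticity outside a strictly convex body}, Duke Math. J. {\bf 78} (1995), 677--714.

\bibitem[St1]{St1} L. Stoyanov, {\it Spectrum of the Ruelle operator and exponential decay of correlations for open billiard flows}, Amer. J. Math. {\bf 123} (2001), 715--759.

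\bibitem[St2]{St2} L. Stoyanov, {\it Spectra of Ruelle transfer operators for Axiom A flows}, Nonlinearity {\bf 24} (2011), 1089--1120.

\bibitem[V1]{V1} L. Vacossin, {\it Spectral gap for obstacle scattering in dimension 2}, arXiv:2201.08259.

\bibitem[V2]{V2} L. Vacossin, {\it Resolvent estimates in strips for obstacle scattering in 2D and local energy decay for the wave equation}, arXiv:2211.17003.

\bibitem[Va]{Va} B. R. Vainberg, {\it Asymptotic methods in equations of mathematical physics}, Gordon and Breach, New York, 1989.

\end{thebibliography}

\end{document}
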